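# Definitional inversion for neutral terms, for axiom K, and for the type theory of Lean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove injectivity and no-confusion of type formers for all pure type systems with typed βη-conversion. The systems may be extended with records with η, proof irrelevance, general recursion, inductive families, quotients, and large elimination of proof-irrelevant equality (axiom K) and accessibility. We also prove inversion for neutral terms, which Carneiro et al. left open. As an application we prove Carneiro's unique typing and definitional inversion conjectures for Lean. The proofs use a domain model whose elements carry conversion classes of syntax, so that inversion follows from soundness alone.

## 1. Introduction

*Definitional inversion* says that convertible terms in head form have the same head and convertible components.

**Previous results.** For typed β-conversion, inversion follows from confluence arguments of Adams [7] and Siles and Herbelin [8]. With η it is traditionally obtained from normalisation [9].

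The best result without normalisation is due to Carneiro, Coquand, Frabetti Mathieu, Lennon-Bertrand, Melliès and Weirich [1], building on Coquand and Huber [2]. They prove injectivity and no-confusion of type formers for the theory with $U:U$, Π and βη. They extend this to Σ and unit types with η, a fixed-point combinator, natural numbers, proof-relevant identity types, strict propositions and universe hierarchies. Coquand and Sterbac [3] adapt the method to cumulative Tarski universes.

The conclusion of [1] leaves two problems open.

1. *Inversion for neutrals*: does $x\,M\equiv y\,N$ imply $x=y$ and $M\equiv N$? Such principles are used to certify conversion checkers [11]. The authors point to the model of [2] as a possible route.
2. *General inductive types, and proof irrelevance with axiom K.* Both occur in Lean, whose theory does not normalise [10]. Unique typing and definitional inversion for Lean are Conjectures 2.7 and 2.9 of [4], since the proof in [5] is flawed. Blanqui and Vaishnav [6] still had to assume unique typing and injectivity of sorts in September 2026.

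**New results.** Precise statements are in §2.3.

- **Theorem A** extends the inversion theorem of [1] to arbitrary pure type systems with a general scheme of computation rules. The scheme includes inductive families, quotients, K and accessibility.
- **Theorem B** gives inversion for neutrals at base types in all these theories. In the core theory of [1] it holds at every type. In the type-in-type extensions of [1] it holds at exactly the types that are not definitional subsingletons.
- **Theorem C** proves the two conjectures about Lean.

**Method.** In [1], an adequacy theorem recovers syntactic conversions from the model. We put the conversions into the model instead. The value of $\Pi_{x:A}B$ carries a discrete label recording the conversion classes of $A$ and $B$. Functions receive the syntax of their argument together with its value. Types act as retractions that replace this syntax by a representative of its class. Convertible products then have equal values, hence equal labels.

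Types as retractions go back to Scott [12] and are used in [1, 2]. Pairing values with syntax is the idea of gluing [13]. The treatment of variables follows normalisation by evaluation [14], and values as functions on stacks follow Streicher and Reus [15].

**Scope.** The proofs are in ZFC and are not mechanised, whereas those of [1] are elementary and mechanised. We do not extend the head-reduction statement of [1], and we do not prove strengthening (Conjecture 2.10 of [4]). Theorem C concerns Lean's declarative theory, not its kernel algorithm.

## 2. The theories

### 2.1 Rules

**Sorts.** Fix a set $\mathcal S$ of sorts, relations $\mathrm{Ax}\subseteq\mathcal S^2$ and $\mathrm{Rl}\subseteq\mathcal S^3$, a cumulativity relation $\le$, and a set $\mathcal P\subseteq\mathcal S$ of proof-irrelevant sorts. We require:

- if $(s,s')\in\mathrm{Ax}$, then $s'\notin\mathcal P$;
- if $(s_1,s_2,s_3)\in\mathrm{Rl}$ and $s_3\in\mathcal P$, then $s_2\in\mathcal P$;
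- if $s\le s'\in\mathcal P$, then $s\in\mathcal P$.

These conditions are vacuous when $\mathcal P=\emptyset$.

**Core rules.** The judgements are $\Gamma\ \mathrm{ok}$, $\Gamma\vdash M:A$ and $\Gamma\vdash M\equiv N:A$. We take the rules of a pure type system with judgemental equality [7], with terms $\Pi_{x:A}B$, $\lambda_{x:A}M$ and $M\,N$. We add:

- (η) $M\equiv\lambda_{x:A}M\,x$ for $M:\Pi_{x:A}B$;
- (cumulativity) typings and equations at $s$ also hold at $s'$ when $s\le s'$;
- (irrelevance) $M\equiv N:A$ whenever $M,N:A$ and $A:s\in\mathcal P$.

Write $\Gamma\vdash A\sim B$ for the reflexive transitive closure of "$\Gamma\vdash A\equiv B:s$ for some $s$". For a telescope $\Delta=(x_i:A_i)_i$, the notation $\vec M:\Delta$ means $M_i:A_i[\vec M]$ for all $i$. Likewise $\vec M\equiv\vec N:\Delta$ means $M_i\equiv N_i:A_i[\vec M]$. Such lists also serve as substitutions.

**Symbols.** A symbol $f$ has a telescope $\Delta_f$ and a result type $T_f$. Its typing rule derives $\Gamma\vdash f(\vec M):T_f[\vec M]$ from $\Gamma\vdash\vec M:\Delta_f$, from $\Delta_f\ \mathrm{ok}$, and, unless $T_f$ is a sort, from $\Delta_f\vdash T_f:s$. There are four kinds of symbol.

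- A *data former* $I$ has as result type a sort outside $\mathcal P$.
- A *record former* $R$ has as result type a sort outside $\mathcal P$. It has a telescope $\Phi_R$ of fields, and its rule has the further premise $\Delta_R,\Phi_R\ \mathrm{ok}$.
- A *constructor* $c$ has a result type of the form $I(\dots)$.
- An *operator* has any result type, and may have computation rules.

**Records.** The *record types* are $R(\vec P)$, with fields $\Phi_R[\vec P]$, and $\Sigma_{x:A}B$, with fields $(x:A,\,y:B)$. Sums are formed like products, using any relation on sorts whose result sorts lie outside $\mathcal P$.

Let $T$ have fields $\Phi=(y_i:F_i)_{i\le k}$. For $\vec M:\Phi$ and $N:T$ we have
$$\langle\vec M\rangle:T,\qquad N.i:F_i[N.1,\dots,N.(i-1)],\qquad \langle\vec M\rangle.i\equiv M_i,\qquad N\equiv\langle N.1,\dots,N.k\rangle .$$
Tuples of $R(\vec P)$ are annotated with $R$ and $\vec P$. Pairs are unannotated. The unit type is the case $k=0$.

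**Computation rules.** An operator $f$ may designate one argument position $j$ as *major*. The declared type of that position must have the form $I(\dots)$.

A *rule* for $f$ is a triple $(\Delta,L,r)$ with $L=f(\vec L)$. If $f$ has no major position, it has at most one rule. Otherwise each rule has $L_j=c(\vec N)$ for a constructor $c$, and there is at most one rule for each $c$.

The rule derives $\Gamma\vdash L\upsilon\equiv r\upsilon:T_f[\vec L]\upsilon$ from $\Gamma\vdash\upsilon:\Delta$. Its other premises are $\Delta\ \mathrm{ok}$, $\Delta\vdash\vec L:\Delta_f$, $\Delta\vdash r:T_f[\vec L]$, and, for each $z:Z$ in $\Delta$, a designated one of the following.

- $z$ is *exposed*: it is an entry of $\vec L$ or $\vec N$, and in $\Delta$ the type $Z$ is $\sim$ to the instantiated declared type of that position.
- $z$ is a *proof variable*: $Z:s\in\mathcal P$ in the part of $\Delta$ before $z$.

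No termination, positivity or left-linearity is required. For example, let $\mathrm{Eq}(A,a,b):\mathrm{Prop}$ and $\mathrm{rfl}(A,a)$ be operators without rules. Let $J$ have no major position and the rule
$$J(A,a,C,x,a,\mathrm{rfl}(A,a))\equiv x.$$
By irrelevance, $J(A,a,C,x,b,h)\equiv x$ whenever $a\equiv b$. This is the K rule.

**Further formers of [1].** To include the syntax of [1] literally, we optionally allow the following. Here $\mathbb N$ is a data former with constructors $0$ and $S$, and the motive $C$ is a family in any sort.

- $\mathrm{Id}_A(M,N)$ is formed in a sort outside $\mathcal P$, and $\mathrm{refl}_M:\mathrm{Id}_A(M,M)$.
- $\mathrm{tr}_{x.C}(A,M,N,X,H):C[N]$ for $X:C[M]$ and $H:\mathrm{Id}_A(M,N)$. It computes by $\mathrm{tr}_{x.C}(A,M,M,X,\mathrm{refl}_M)\equiv X$. Its major argument is $H$.
- $\mathrm{case}_{x.C}(M,N,P):C[M]$ for $M:\mathbb N$, $N:C[0]$ and $P:\Pi_{n:\mathbb N}C[Sn]$. It computes to $N$ on $0$ and to $P\,M'$ on $SM'$. Its major argument is $M$.
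- $YF:A$ for $F:A\to A$, with $YF\equiv F\,(YF)$.

**Congruence and presuppositions.** Every term former has a congruence rule. It is obtained from the typing rule by turning the premises that type immediate subterms into equations, with types computed from the left-hand sides.

As in [1, §4], rules carry their presuppositions as premises. Every rule in context $\Gamma$ has the premise $\Gamma\ \mathrm{ok}$. A rule mentioning a product, record or identity type has that type's formation premises, and for a record with fields $\Phi$ also $\Gamma,\Phi\ \mathrm{ok}$. Computation and η rules have the typings of both sides as premises.

### 2.2 Elementary facts

**Lemma 1.** Weakening, substitution and context conversion are admissible. Moreover:

1. (Functionality) If $\Gamma\vdash M:A$, $\Gamma'\vdash\sigma:\Gamma$ and $\Gamma'\vdash\sigma\equiv\sigma':\Gamma$, then $\Gamma'\vdash M\sigma\equiv M\sigma':A\sigma$.
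2. (Validity) If $\Gamma\vdash M\equiv N:A$, then $M$ and $N$ have type $A$. The type of a term is a sort or has a sort.
3. (Generation) If $\Gamma\vdash M:A$, then the rule for the outermost former of $M$ gives it a type $A_0$, from which $A$ is reached by conversion and cumulativity. Hence either $A_0\sim A$, or both are $\sim$ to sorts.

*Proof.* These are the standard inductions on derivations, in the order listed [7, 17]. For functionality, each typing rule is matched by its congruence rule. For validity, the right-hand side of a congruence is retyped using functionality and context conversion. Premises about declarations do not mention $\Gamma$ and are left unchanged. No injectivity is used. ∎

By Lemma 1 the presuppositions are redundant, so adding them does not change the derivable judgements.

Let $\Gamma\vdash M\simeq N$ be the least equivalence relation on raw terms relating $M$ and $N$ whenever some derivation of $\Gamma\vdash M\equiv N:A$ *ends with a congruence rule*. It expresses "same head, convertible components".

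**Lemma 2.** Terms related by $\simeq$ have the same outermost former, symbol, sort or variable. Suppose $M$ is well typed and $\Gamma\vdash M\simeq N$.

1. If $M=\Pi_{x:A}B$ and $N=\Pi_{x:A'}B'$, then $\Gamma\vdash A\sim A'$ and $\Gamma,x:A\vdash B\sim B'$. The same holds for Σ.
2. If $M=f(\vec M)$ and $N=f(\vec N)$, then $\Gamma\vdash\vec M\equiv\vec N:\Delta_f$. In particular, related record types have $\sim$-related fields.
3. For Id, tr and case, carriers and motives are related by $\sim$. The other arguments are convertible at the types given by the typing rule.
4. If $M$ is formed by Π, Σ, Id, a data former or a record former, then $M\sim N$.
5. If $M$ is a variable, symbol application, tr or case, its rule assigns it a type $T_M$ determined by $M$. Then $T_M\sim T_N$ and $M\equiv N:T_M$.

*Proof.* For a single congruence step, these statements are its premises, its conclusion, or consequences of functionality. The relations described are symmetric and transitive by conversion, context conversion and functionality. They are reflexive on well-typed terms by generation. ∎

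### 2.3 Statements

The *data types* are the terms $I(\vec M)$ and $\mathrm{Id}_A(M,N)$. The *canonical types* are the sorts, products, record types and data types. The *canonical terms* are these together with the *constructor terms* $c(\vec M)$ and $\mathrm{refl}_M$.

A type $A$ is a *proposition* if $A\sim A'$ for some $A':s\in\mathcal P$.

**Theorem A.** In every theory of §2.1:

1. If $M,N$ are canonical and either $\Gamma\vdash M\equiv N:A$ or $\Gamma\vdash M\sim N$, then $\Gamma\vdash M\simeq N$.
2. A canonical type that is a proposition has the form $\Pi_{x:A}B$, with $B$ a proposition in $\Gamma,x:A$.
3. If $\Gamma\vdash M:A$ and $M$ reduces to $M'$ by a β or projection step in any position, then $\Gamma\vdash M\equiv M':A$.

The relation $\sim$ is the one used for non-functional systems in [8]. If any two sorts have a common upper bound, a chain of conversions collapses to a single conversion.

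A *head* in $\Gamma$ is one of the following:

- a variable;
- an application $h$ of an operator without major position, such that no rule $(\Delta,L,r)$ and $\Gamma\vdash\tau:\Delta$ satisfy $\Gamma\vdash h\simeq L\tau$;
- an operator application, tr or case whose major argument is neutral.

A *neutral* is a term $hE_1\dots E_m$, where $h$ is a head and each $E_i$ is an argument or a projection.

A type is a *base type* if it is not a proposition and is not $\sim$ to a product or record type. By Theorem A, sorts and data types are base types. A type $A$ is *trivial* if $\Gamma,y:A,y':A\vdash y\equiv y':A$. A theory is *inhabited* if, whenever $\Gamma\vdash A:s$, some $M$ satisfies $\Gamma\vdash M:A$.

**Theorem B.** No neutral is convertible to, or $\sim$ to, a canonical term. Let
$$\Gamma\vdash hE_1\dots E_m\equiv h'E'_1\dots E'_{m'}:A$$
be an equation between neutrals. Assume one of the following:

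- (a) $A$ is a base type;
- (b) the theory is inhabited and $A$ is not trivial;
- (c) the theory is inhabited, $\mathcal P=\emptyset$, and every record type has a field.

Then $\Gamma\vdash h\simeq h'$ and $m=m'$. For each $i$, either $E_i$ and $E_i'$ are the same projection, or they are arguments and $\Gamma\vdash E_i\equiv E_i':B$ whenever $\Gamma\vdash hE_1\dots E_{i-1}:\Pi_{x:B}C$.

The type-in-type theories of [1] are inhabited, by Girard's paradox [18]. So (c) applies to their core theory and (b) to its extensions. Non-triviality cannot be dropped from (b), since distinct variables of a trivial type are convertible.

**Theorem C.** In the type theory of Lean, as specified in §7, the following hold in every well-formed context.

1. If $M:A$ and $M:B$, then $A\equiv B:U_\ell$ for some $\ell$.
2. Convertible sorts have equivalent levels. Convertible products have convertible domains and codomains. No sort is convertible to a product.

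## 3. The model

### 3.1 Labels and the domain

A *world* $W$ is a well-formed context, or the union of an increasing sequence of them. In the second case a judgement holds in $W$ if it holds in a finite prefix. Fix a world. From now on $\vdash$, $\sim$ and $\simeq$ without a context refer to $W$.

The *label* $[M]$ of a raw term is its $\simeq$-class. A label is *propositional* if it contains some $\Pi_{x:A}B$ with $W,x:A\vdash B:s\in\mathcal P$.

For $\vdash t:A$, let $\mathrm{rep}_A(t)$ be the member of $\{t'\mid{}\vdash t\equiv t':A\}$ selected by a fixed choice function. It is unchanged if $A$ is replaced by a $\sim$-related type, or $t$ by a convertible term.

A *move* is a raw term or a projection index. A *path* is either a finite sequence of moves, or an infinite sequence of moves together with an integer *offset*. Prefixing a move to an infinite path adds one to its offset. Thus every non-empty path is uniquely a move prefixed to a path. A *tag* is either a label or a pair of a label and a path.

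Let $D$ be a pointed directed-complete partial order satisfying
$$D\cong[\mathrm{Stk}\to\mathrm{Ans}],\qquad \mathrm{Stk}=\coprod_{\pi\text{ a path}}D^{|\pi|},\qquad \mathrm{Ans}=\Big(\coprod_{\text{tags}}\ \coprod_{n\ge0}D^n\Big)_\bot .$$
The coproducts are disjoint unions and the brackets denote continuous maps. The right-hand side is a locally continuous functor of mixed variance, so a solution exists by the inverse limit theorem [16].

We regard a stack as a sequence of entries $\mu=(m,d)$, with $m$ a move and $d\in D$. Write $\varepsilon$ for the empty stack and $\mu::\kappa$ for prefixing. Define the following continuous operations.

- $\mathrm{ans}(d)=d(\varepsilon)$.
- $\mathrm{con}(\ell;\vec d)$ sends $\varepsilon$ to $(\ell;\vec d)$ and all other stacks to $\bot$.
- $\mathrm{hd}(d)$ agrees with $d$ on $\varepsilon$ and is $\bot$ elsewhere. It is idempotent and fixes every $\mathrm{con}(\ell;\vec d)$.
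- $(d\cdot\mu)(\kappa)=d(\mu::\kappa)$, and $d.i=d\cdot(i,\bot)$.
- For continuous $\varphi$, $\mathrm{obj}(\varphi)$ sends $\varepsilon$ to $\bot$ and $\mu::\kappa$ to $\varphi(\mu)(\kappa)$. Thus $\mathrm{obj}(\varphi)\cdot\mu=\varphi(\mu)$. When $\varphi$ is specified only on some moves, it is $\bot$ on the others.
- $\mathrm{tup}(d_1,\dots,d_k)=\mathrm{obj}((i,e)\mapsto d_i)$.
- ${\uparrow}\ell$ sends a stack with path $\pi$ to the answer with tag $(\ell,\pi)$ and no components.

### 3.2 Type actions

We use two interpretations of types, with one soundness proof. A *type action* consists of a continuous map $q:D\to D$ and maps $p(A,a,t):D\to D$, for raw terms $A,t$ and $a\in D$. These must be jointly continuous in $a$ and the argument, and satisfy (P1)–(P5). The fixed points of $p(A,a,t)$ are the permitted values of a term $t$ whose type $A$ has value $a$.

**(P1)** Each $p(A,a,t)$ is idempotent. If $A\sim A'$ and $\vdash t\equiv t':A$, then $p(A,a,t)=p(A',a,t')$.

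**(P2)** Let $\vdash t:T$ with $T=\Pi_{x:A}B$. Then $p(T,\mathrm{con}([T];a,b),t)(f)=\mathrm{obj}(\varphi)$, where for $\vdash u:A$
$$\varphi(u,d)=p\big(B[\bar u],\ b\cdot(\bar u,e),\ t\,\bar u\big)\big(f\cdot(\bar u,e)\big),\qquad \bar u=\mathrm{rep}_A(u),\quad e=p(A,a,u)(d).$$

**(P3)** Let $\vdash t:T$ with $T$ a record type with fields $(y_i:F_i)_{i\le k}$. Then $p(T,\mathrm{con}([T];b_1,\dots,b_k),t)(d)=\mathrm{tup}(e_1,\dots,e_k)$. Here, successively, $G_i=F_i[u_1,\dots,u_{i-1}]$, $u_i=\mathrm{rep}_{G_i}(t.i)$ and
$$e_i=p\big(G_i,\ b_i\cdot(u_1,e_1)\cdots(u_{i-1},e_{i-1}),\ u_i\big)(d.i).$$

**(P4)** Let $\vdash t:T$ with $T$ a sort or data type. Then $p(T,\mathrm{con}([T];\vec b),t)$ is $q$ if $T\in\mathcal P$, and $\mathrm{hd}$ otherwise.

**(P5)** The fixed points of $q$ include $\bot$ and are fixed by $\mathrm{hd}$. They include $\mathrm{con}(\ell;a,\mathrm{obj}(\varphi))$ whenever $\ell$ is propositional and $q$ fixes every value of $\varphi$. If $\vdash t:A$, $\vdash A:s\in\mathcal P$ and $q(a)=a$, then $p(A,a,t)$ is constant.

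### 3.3 Interpretation

Fix a type action. An *environment* $\gamma=(\sigma,\rho)$ assigns to each variable a raw term and an element of $D$. We define a value $⟦M⟧\gamma\in D$ for every raw term $M$, using the abbreviations
$$M\gamma=(M\sigma,⟦M⟧\gamma),\qquad p_\gamma(A,t)=p(A\sigma,⟦A⟧\gamma,t).$$
A list of pairs $\vec M\gamma$ is itself an environment for a telescope. We write $\gamma,(u,e)$ for the extension of $\gamma$ by one variable. For $\Phi=(y_i:F_i)_i$, let $⟦\Phi⟧\gamma$ be the list of values $⟦\lambda_{y_1:F_1}\dots\lambda_{y_{i-1}:F_{i-1}}F_i⟧\gamma$.

In each clause below, $t$ is the term being interpreted with $\sigma$ applied.

| Term | Value in $\gamma$ |
|---|---|
| $x$ | $\rho(x)$ |
| sort, data type or constructor term, with arguments $\vec M$ | $\mathrm{con}([t];⟦\vec M⟧\gamma)$ |
| $\Pi_{x:A}B$ or $\Sigma_{x:A}B$ | $\mathrm{con}([t];⟦x:A,\,y:B⟧\gamma)$ |
| $R(\vec M)$ | $\mathrm{con}([t];⟦\Phi_R⟧(\vec M\gamma))$ |
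| $\lambda_{x:A}M$ | $\mathrm{obj}\big((u,d)\mapsto⟦M⟧(\gamma,(u,p_\gamma(A,u)(d)))\big)$, for $\vdash u:A\sigma$ |
| $M\,N$ | $⟦M⟧\gamma\cdot N\gamma$ |
| $\langle\vec M\rangle$ | $\mathrm{tup}(⟦\vec M⟧\gamma)$ |
| $M.i$ | $(⟦M⟧\gamma).i$ |
| $YF$ | the least fixed point of $d\mapsto⟦F⟧\gamma\cdot(t,d)$ |
| $f(\vec M)$, $f$ an operator | $p_{\vec M\gamma}(T_f,t)\big(\mathrm{run}([t],⟦\vec M⟧\gamma)\big)$ |
| $\mathrm{case}_{x.C}(M,N,P)$ | $p_{\gamma,M\gamma}(C,t)(v)$ |
| $\mathrm{tr}_{x.C}(A,M,N,X,H)$ | $p_{\gamma,N\gamma}(C,t)(v)$ |

In the last two clauses, $v$ depends on the answer of the value of the major argument.

- If that answer is $\bot$, then $v=\bot$.
- For case, the tag $[0]$ gives $v=⟦N⟧\gamma$. An answer $([Su];e)$ gives $v=⟦P⟧\gamma\cdot(u,e)$, with $u$ chosen as a function of the label.
- For tr, the label of a refl term gives $v=⟦X⟧\gamma$.
- Otherwise $v={\uparrow}[t]$.

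We define $\mathrm{run}(\ell,\vec d)$ as follows.

1. If $f$ has a major position $j$, inspect $\mathrm{ans}(d_j)$. If it is $\bot$, return $\bot$. Otherwise write it as $(\ell';\vec e)$.
2. A *match* is a rule $(\Delta,L,r)$ for $f$ together with $\vdash\tau:\Delta$, such that $[L\tau]=\ell$ and, if there is a major position, $[L_j\tau]=\ell'$. If there is no match, return ${\uparrow}\ell$.
3. Otherwise choose a match as a function of $\ell$ and $\ell'$ alone, and return $⟦r⟧(\tau,\delta)$. For an exposed variable $z$, $\delta(z)$ is the entry of $\vec d$ or $\vec e$ at its designated position, or $\bot$ if that entry is absent. For a proof variable $z:Z$, set $\delta(z)=p_{(\tau,\delta)}(Z,z\tau)(\bot)$, using the earlier entries of $\delta$.

Every test concerns only syntax, tags, or strict inspection of an answer. So all clauses are continuous in $\rho$.

The clauses for operators and record formers refer to expressions from the signature. They have the form $F_f(\vec M\gamma)$. Treat the $F_f$ as unknown continuous functions. The other clauses then define the interpretation by structural recursion, continuously in these unknowns. We take the least solution of the resulting equations for the $F_f$.

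**Lemma 3.** The value $⟦M⟧\gamma$ depends only on the restriction of $\gamma$ to the free variables of $M$. For every substitution $\upsilon$, we have $⟦M\upsilon⟧\gamma=⟦M⟧(\upsilon\gamma)$.

*Proof.* Both statements follow by structural induction on $M$. Each clause uses only substituted syntax and values of subterms, and $(M\upsilon)\sigma=M(\upsilon\sigma)$. ∎

Consequently $p_\gamma(A\upsilon,t)=p_{\upsilon\gamma}(A,t)$. Also, every record type $T$ with fields $\Phi$ has value $\mathrm{con}([T\sigma];⟦\Phi⟧\gamma)$.

## 4. Soundness

An environment $\gamma=(\sigma,\rho)$ *fits* $\Gamma$ if $\vdash\sigma:\Gamma$ and $p_\gamma(A,x\sigma)$ fixes $\rho(x)$ for each $x:A$ in $\Gamma$. Write $\gamma\approx\gamma'$ if both fit $\Gamma$, $\vdash\sigma\equiv\sigma':\Gamma$, and $\rho=\rho'$ on $\Gamma$. By functionality this is an equivalence relation on fitting environments.

A derivable equation $\Gamma\vdash M\equiv N:A$ is *valid* if, for all $\gamma\approx\gamma'$,
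$$⟦M⟧\gamma=⟦N⟧\gamma',\qquad\text{and }p_\gamma(A,M\sigma)\text{ fixes this value.}$$
A typing $M:A$ is valid if $M\equiv M:A$ is. A context is valid if each of its types has a valid typing by a sort in the preceding context.

**Proposition 4.** For every world and every type action, all derivable judgements are valid.

*Proof.* We first record four facts.

**(F1)** Let $\Gamma\vdash A\equiv A':s$ be valid, $\gamma\approx\gamma'$, and $\vdash u\equiv u':A\sigma$. Then $p_\gamma(A,u)=p_{\gamma'}(A',u')=p_{\gamma'}(A,u')$, by functionality and (P1). If this map fixes $e$, then $\gamma,(u,e)\approx\gamma',(u',e)$ in $\Gamma,x:A$.

**(F2)** Let $\Delta$ and $\Gamma\vdash\vec M\equiv\vec M':\Delta$ be valid, and let $\gamma\approx\gamma'$. Then $\vec M\gamma\approx\vec M'\gamma'$ in $\Delta$. This follows by induction along $\Delta$, from Lemma 3 and (F1).

**(F3)** Let $\Gamma\vdash A\equiv A':s$ be valid. Suppose $M$ and $M'$ have equal values in $\approx$-related environments for $\Gamma,x:A$. Then $\lambda_{x:A}M$ and $\lambda_{x:A'}M'$ have equal values in $\approx$-related environments for $\Gamma$, by (F1). Also, whenever $\gamma,(u,e)$ fits $\Gamma,x:A$, the definition gives
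$$⟦\lambda_{x:A}M⟧\gamma\cdot(u,e)=⟦M⟧(\gamma,(u,e)).$$

**(F4)** If a congruence rule concludes $\Gamma\vdash M\equiv M':A$ and $\gamma\approx\gamma'$, then $[M\sigma]=[M'\sigma']$. Indeed, substitution and functionality give the premises of the same rule in $W$.

Now let $T=\Pi_{x:A}B$ have valid formation premises, let $\gamma$ fit $\Gamma$, and let $\vdash t:T\sigma$. By (P2), (F3) and (F1), we have $p_\gamma(T,t)(f)=\mathrm{obj}(\varphi)$, where for $\vdash u:A\sigma$
$$\varphi(u,d)=p_{\gamma,(u,e)}(B,t\,u)\big(f\cdot(\bar u,e)\big),\qquad e=p_\gamma(A,u)(d).\tag{1}$$
By (P2), $\varphi(u,d)$ depends only on $\bar u$ and $e$. So if $p_\gamma(T,t)$ fixes $f$ and $\vdash u\equiv u':A\sigma$, then
$$f\cdot(u,d)=f\cdot(u',e),\qquad\text{and }p_{\gamma,(u,e)}(B,t\,u)\text{ fixes this value.}\tag{2}$$

Similarly, let $T$ be a record type with fields $\Phi$, with $\Gamma,\Phi$ valid. Let $\vdash t:T\sigma$ and $\vdash(t.1,\dots,t.k)\equiv\vec v:\Phi\sigma$. Put $\gamma_0=\gamma$. By (P3), (F3) and (F1),
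$$p_\gamma(T,t)(d)=\mathrm{tup}(\vec e),\qquad e_i=p_{\gamma_{i-1}}(F_i,v_i)(d.i),\qquad\gamma_i=\gamma_{i-1},(v_i,e_i).\tag{3}$$

We proceed by induction on derivations, with $\gamma\approx\gamma'$ throughout. A typing rule is the diagonal case of its congruence rule, so we treat the two together. For computation, η and irrelevance rules, both sides have valid typings by induction. For those rules it therefore suffices to compare the two values in one fitting environment.

**Structural rules.** The cases of contexts, variables, reflexivity and transitivity are immediate. Symmetry follows from symmetry of $\approx$ and (P1). Conversion follows from (F1).

For cumulativity $s\le s'$, use (P4). If $s'\in\mathcal P$, then $s\in\mathcal P$ and both maps are $q$. Otherwise the map for $s'$ is $\mathrm{hd}$, which fixes the fixed points of both $q$ and $\mathrm{hd}$.

**Irrelevance.** By (P4), $q$ fixes $⟦A⟧\gamma$. By (P1) and (P5), $p_\gamma(A,M\sigma)$ and $p_\gamma(A,N\sigma)$ are the same constant map. This map fixes both values, so they are equal.

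**Canonical terms.** The labels agree by (F4), or trivially for a sort. The components agree by the induction hypotheses, (F2) and (F3).

The type in the conclusion is a sort or data type. By (P4) its map is $\mathrm{hd}$, which fixes the value, except for a product formed in a sort $s_3\in\mathcal P$. In that case $s_2\in\mathcal P$, so the label is propositional. The second component is $\mathrm{obj}(\varphi)$, where each value of $\varphi$ is $\bot$ or a value of $B$ in a fitting environment. These are fixed by $q$, so (P5) applies.

**Abstraction.** Equality of values is (F3). Apply (1) to $f=⟦\lambda_{x:A}M⟧\gamma$ and $t=(\lambda_{x:A}M)\sigma$. By (F3) and validity of $M$,
$$f\cdot(\bar u,e)=⟦M⟧(\gamma,(\bar u,e))=⟦M⟧(\gamma,(u,e))=f\cdot(u,d).$$
Since $t\,u\equiv M(\sigma,u)$, the outer map in (1) fixes this value. Hence $f$ is fixed.

**Application.** The two functions have the same value $f$. The two arguments have the same value $e$, which is fixed by $p_\gamma(A,N\sigma)$. Apply (2) with $u=N\sigma$ and $u'=N'\sigma'$, and then Lemma 3.

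**β and η.** The β rule follows from (F3) and Lemma 3. For η, let $f=⟦M⟧\gamma$. The expansion has value $\mathrm{obj}((u,d)\mapsto f\cdot(u,e))$ for $\vdash u:A\sigma$, with $e$ as in (1). This equals $f$ by (1) and (2).

**Records.** Equality of values in the congruence rules is immediate. For a tuple, use (3) with $v_i=M_i\sigma$. Induction on $i$ gives $e_i=⟦M_i⟧\gamma$, so the value of the tuple is fixed.

For $N:T$, use (3) with $d=⟦N⟧\gamma$ and $v_i=N\sigma.i$. Since $d$ is fixed, $d=\mathrm{tup}(\vec e)$ and $d.i=e_i$. This gives η. It also gives the typing of projections, by idempotence and Lemma 3. The projection equations hold by definition.

**Operator applications.** The two calls to run have the same label by (F4), and the same argument values. The outer maps agree by (F2) and (F1), or by (P1) if $T_f$ is a sort. The result is fixed by idempotence and Lemma 3.

**Computation rules of operators.** Consider an instance $L\upsilon\equiv r\upsilon$. Put $(\tau_0,\delta_0)=\upsilon\gamma$. This environment fits $\Delta$ by (F2).

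In the value of $L\upsilon$, run is called with the label $[L\tau_0]$ and the values $⟦\vec L⟧(\tau_0,\delta_0)$. If there is a major argument $c(\vec N)$, its answer is
$$\big([c(\vec N)\tau_0];\ ⟦\vec N⟧(\tau_0,\delta_0)\big).$$
So $\tau_0$ gives a match. The chosen match uses the same rule, since there is at most one rule for $f$, or for $f$ and $c$. Let $(\tau,\delta)$ be the environment that run builds.

We show that $(\tau_0,\delta_0)\approx(\tau,\delta)$, by induction along $\Delta$. Let $z:Z$ be the next entry. By (F1), it suffices to show $\vdash z\tau_0\equiv z\tau:Z\tau_0$ and $\delta(z)=\delta_0(z)$.

- Suppose $z$ is exposed. We have $L\tau_0\simeq L\tau$, and also $L_j\tau_0\simeq L_j\tau$ if there is a major position. By Lemma 2(2), $z\tau_0\equiv z\tau$ at the type of its position, which is $\sim Z\tau_0$. The value at that position is $\delta_0(z)$.
- Suppose $z$ is a proof variable. Functionality gives $Z\tau_0\sim Z\tau$, so $z\tau_0\equiv z\tau$ by irrelevance. By (F1) and (P5), $p_{(\tau,\delta)}(Z,z\tau)$ and $p_{(\tau_0,\delta_0)}(Z,z\tau_0)$ are the same constant map. It fixes $\delta_0(z)$, so its value $\delta(z)$ at $\bot$ is $\delta_0(z)$.

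The premise typing $r$ in $\Delta$ is valid by induction. So run returns
$$⟦r⟧(\tau,\delta)=⟦r⟧(\tau_0,\delta_0)=⟦r\upsilon⟧\gamma.$$
The outer map fixes this value, by validity of $r\upsilon$ and (P1).

**Case and transport.** In the congruence rules the two values $v$ agree by induction and (F4). The outer maps agree by (F1), and idempotence gives the typing.

In each computation rule, $v$ is the value of the right-hand side. For $SM'$ this uses (2), since the chosen $u$ satisfies $u\equiv M'\sigma:\mathbb N$ by Lemma 2(2). The outer map fixes $v$ as in the previous case.

**Fixed points.** Put $t=(YF)\sigma$. By (2), the map $d\mapsto⟦F⟧\gamma\cdot(t,d)$ depends on $t$ only up to conversion. This gives congruence. Its least fixed point $y$ satisfies $y=⟦F⟧\gamma\cdot(t,y)$, which is the unfolding rule. By (2), $y$ is fixed by $p_\gamma(A,F\sigma\,t)=p_\gamma(A,t)$. ∎

Define the *identity environment* $\gamma_W=(\mathrm{id},\rho)$ by recursion along $W$:
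$$\rho(x)=p_{\gamma_W}(A,x)({\uparrow}[x])\qquad\text{for }x:A\text{ in }W.$$
By idempotence, it fits every finite prefix of $W$.

## 5. Proof of Theorem A

### 5.1 The first type action

Let $q$ be the least continuous map satisfying
$$q(a)=\mathrm{con}\big(\ell;\ a',\ \mathrm{obj}(\mu\mapsto q(b\cdot\mu))\big)$$
when $\mathrm{ans}(a)=(\ell;a',b)$ with $\ell$ propositional, and $q(a)=\bot$ otherwise. It is idempotent by fixed-point induction. The assertions of (P5) about its fixed points follow from this equation.

Choose a member $T_\ell$ of each label $\ell$. Let $p$ be the least solution of the following continuous recursive definition. Suppose that:

- $\vdash t:A$ and $\mathrm{ans}(a)=(\ell;\vec b)$ with $\ell$ a label;
- $T_\ell$ is a canonical type with $T_\ell\sim A$;
- $\vec b$ has the length required by (P2) or (P3), where applicable.

Then $p(A,a,t)$ is the right-hand side of (P2), (P3) or (P4), for the type $T_\ell$ and the term $\mathrm{rep}_A(t)$. In all other cases it is constantly $\bot$.

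**Invariance.** The definition uses $A$ only through its $\sim$-class, and $t$ only through its typability and $\mathrm{rep}_A(t)$. This proves the second half of (P1).

**(P2)–(P4).** These hold for $T_\ell$ and $\mathrm{rep}_A(t)$ by definition. If $\vdash t:T$ with $T\in\ell$, then by Lemma 2 the types $T$ and $T_\ell$ are $\sim$-related, and so are their domains, codomains or fields. Invariance of the recursive calls gives the equations for $T$ and $t$.

**Idempotence.** The property "every $p(A,a,t)$ is idempotent" holds for the bottom family and is closed under directed suprema. Assume it for the recursive calls.

In (P2), a second application queries the result of the first at $(\bar u,e)$. Taking the representative of $\bar u$ and retracting $e$ leave this pair unchanged. So the same idempotent codomain map is applied twice. In (P3), induction on $i$ shows that a second application recomputes the same $e_i$. In (P4), both $q$ and $\mathrm{hd}$ are idempotent. Fixed-point induction now gives the first half of (P1).

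**Constancy.** We show by fixed-point induction on $p$ that $p(A,a,t)$ is constant whenever $q(a)=a$. Such an $a$ is either $\bot$, or $\mathrm{con}(\ell;a',b)$ with $\ell$ the label of a product and every $b\cdot\mu$ fixed by $q$. So $p(A,a,t)$ is either constantly $\bot$ or given by (P2) with constant codomain maps. In the second case the result does not depend on $f$. This completes (P5).

### 5.2 Inversion

Take $W=\Gamma$, this type action, and the environment $\gamma_W$.

**(1)** By Proposition 4, applied to each link in the case of $\sim$, the terms $M$ and $N$ have the same value. Their answers have the tags $[M]$ and $[N]$. Hence $M\simeq N$.

**(2)** Let $T$ be canonical, with $T\sim A'$ and $A':s\in\mathcal P$. The value of $T$ equals that of $A'$, so it is fixed by $q$. Its answer has the tag $[T]$, so $[T]$ is propositional. Lemma 2(1) gives the claim.

**(3)** By generation and congruence, it suffices to treat a redex at the root. For $(\lambda_{x:A}M)\,N$, generation gives $M:B$ and $N:A'$, with the abstraction used at a type $\Pi_{x:A'}B'$. No product is $\sim$ to a sort, so $\Pi_{x:A}B\sim\Pi_{x:A'}B'$. By (1), $A\sim A'$ and $B\sim B'$.

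Thus $N:A$, and the β rule applies at $B[N]\sim B'[N]$. The conversion and cumulativity steps of the original typing carry the equation to the required type. The argument for a projection is the same, using the $\sim$-related fields of the two record types. ∎

## 6. Proof of Theorem B

The first action forgets all information at types whose value is neutral or $\bot$. With Theorem A available, we can define a second action directed by the syntactic type alone. Theorem A also holds in infinite worlds, since each chain of derivations lies in a finite prefix.

### 6.1 The second type action

A *state* is a pair $(A,t)$ with $\vdash t:A$, taken up to $\sim$ in $A$ and conversion in $t$. Its *legal moves* are as follows.

- If $A\sim\Pi_{x:B}C$, each term $\vdash u:B$ is legal, and leads to $(C[u],t\,u)$.
- If $A$ is $\sim$ to a record type with fields $(y_i:F_i)_{i\le k}$, each $i\le k$ is legal, and leads to $(F_i[t.1,\dots,t.(i-1)],\,t.i)$.

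This is well defined by Theorem A(1) and Lemma 2. By Theorem A(2), a legal move from a proposition leads to a proposition.

A path is *live* from a state if its moves are successively legal, no type visited is a proposition, and the path is infinite or ends at a base type. A stack is live if its path is.

Put $q=\mathrm{hd}$. Let $p$ be the least solution of
$$p(A,a,t)(d)(\kappa)=\begin{cases}d(\kappa^*)&\text{if }\vdash t:A\text{ and }\kappa\text{ is live from }(A,t),\\ \bot&\text{otherwise.}\end{cases}$$
The stack $\kappa^*$ has the same offset as $\kappa$, if there is one. An entry $(u,e)$ played at a type $\sim\Pi_{x:B}C$ becomes $(\mathrm{rep}_B(u),\,p(B,\bot,u)(e))$. An entry $(i,e)$ becomes $(i,\bot)$. The definition is continuous, and it ignores $a$.

This is a type action:

- Invariance in (P1) holds by construction. Idempotence follows by fixed-point induction: $\kappa^*$ visits the same states as $\kappa$, and $\kappa^{**}=\kappa^*$ when the recursive calls are idempotent.
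- For (P2) and (P3), both sides are $\bot$ on $\varepsilon$ and on illegal first moves. For a legal first entry $\mu$, the stack $\mu::\kappa$ is live exactly when $\kappa$ is live from the next state. This uses the fact that propositions lead to propositions. In that case $(\mu::\kappa)^*=\mu^*::\kappa^*$, which gives the equations.
- For (P4), sorts and data types are base types, so only $\varepsilon$ is live and the map is $\mathrm{hd}$.
- For (P5), no stack is live from a proposition. The conditions on $q$ are immediate.

Below, values are taken for this action in the environment $\gamma_W$.

### 6.2 Values of neutrals

Associate to an argument $E$ the stack entry $\hat E=E\gamma_W$, and to a projection $E=i$ the entry $\hat E=(i,\bot)$.

**Lemma 5.** Let $n=hE_1\dots E_m$ be neutral in $W$. Suppose $\vdash n:A$, and let $\kappa$ be live from $(A,n)$. Then $\kappa_n=\hat E_1::\dots::\hat E_m::\kappa$ is live from $(T_h,h)$, and $⟦n⟧(\kappa)$ has the tag $([h],\mathrm{path}(\kappa_n^*))$.

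*Proof.* We use induction on the size of $n$. First we claim
$$⟦h⟧=p(T_h,\bot,h)({\uparrow}[h]).\tag{4}$$
For a variable this is the definition of $\gamma_W$. For an operator without major position there is no match, by the definition of a head.

Otherwise the major argument is a smaller neutral whose type is a data type. The empty stack is live from it. By induction its answer has a tag that is not a label. So run, or the value $v$, is ${\uparrow}[h]$. This proves (4).

Next we show by induction on $i$ that $E_1,\dots,E_i$ are legal from $(T_h,h)$, and lead to a state $(A_i,\,hE_1\dots E_i)$ with the following property: for every type $A'$ of $hE_1\dots E_i$, either $A'\sim A_i$ or both are $\sim$ to sorts.

For $i=0$ this is generation. For the step, any typing of $hE_1\dots E_{i+1}$ types $hE_1\dots E_i$ by a product or record type. That type is not $\sim$ to a sort, so it is $\sim A_i$. Hence the move is legal, and the elimination rule assigns a type $\sim A_{i+1}$. Generation completes the step.

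It follows that $\kappa$ is live from $(A_m,n)$; if $A$ and $A_m$ are both $\sim$ to sorts, this is because $\kappa=\varepsilon$. In particular $A_m$ is not a proposition, so no earlier $A_i$ is one. Thus $\kappa_n$ is live. Finally, by (4),
$$⟦n⟧(\kappa)=⟦h⟧(\kappa_n)=({\uparrow}[h])(\kappa_n^*).\qquad∎$$

This proves the first sentence of Theorem B. Take $W=\Gamma$. A neutral that is convertible or $\sim$ to a canonical term has a type $\sim$ to a sort or data type, by generation. By Lemma 5 its answer has a tag that is not a label. The answer of a canonical term has a label as its tag. This contradicts Proposition 4.

### 6.3 Finding a live path

Let $n,n'$ be the two neutrals of the theorem. In case (a), take $W=\Gamma$. The empty path is live from $(A,n)$.

In case (b), we construct judgements $\Gamma_i\vdash t_i:A_i$ with $A_i$ non-trivial in $\Gamma_i$, starting from $\Gamma\vdash n:A$. Propositions are trivial, so there are three possibilities.

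- $A_i$ is a base type. We stop.
- $A_i\sim\Pi_{x:B}C$. Then $C$ is non-trivial in $\Gamma_i,x:B$. Otherwise, variables $y,y':A_i$ would satisfy $y\,x\equiv y'x$, and hence $y\equiv y'$ by η. We extend the context by $x:B$ and play the move $x$.
- $A_i$ is $\sim$ to a record type. Then some field type $F_j[t_i.1,\dots,t_i.(j-1)]$ is non-trivial. Otherwise, induction on $j$ would give $t_i.j\equiv y.j$ for a variable $y:A_i$. Then $y\equiv t_i$ by η, making $A_i$ trivial. We keep the context and play such a $j$.

In case (c), use the same construction without the non-triviality condition. There are no propositions, and at a record type we can always play the first field.

Let $W$ be the union of the $\Gamma_i$. Since the theory is inhabited, for $i\le j$ there is a substitution $\Gamma_i\vdash\xi:\Gamma_j$ that is the identity on $\Gamma_i$. It is obtained by choosing inhabitants for the new variables in order. Applying these substitutions shows:

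- each $A_i$ is still not a proposition in $W$;
- $n$ and $n'$ are still neutral in $W$, since a match in $W$ would give one in $\Gamma$;
- an equation or $\simeq$-relation in $W$ whose terms and type are over $\Gamma$ already holds in $\Gamma$.

If the construction stops, $W$ is its last context, so the last type is a base type in $W$. Thus the constructed path is live from $(A,n)$. If it is infinite, give it offset $0$.

### 6.4 Conclusion

Let $\kappa$ be a stack with this path. The states $(A,n)$ and $(A,n')$ coincide, so $\kappa$ is live from both. By Proposition 4 and Lemma 5,
$$[h]=[h'],\qquad\mathrm{path}(\kappa_n^*)=\mathrm{path}(\kappa_{n'}^*).$$
The first equation says $h\simeq h'$. Comparing lengths for finite paths, or offsets for infinite ones, gives $m=m'$.

By Lemma 2(5), the states $(T_h,h)$ and $(T_{h'},h')$ coincide. Suppose the states before the $i$-th move coincide. The $i$-th moves of the two starred paths are equal. So either $E_i$ and $E_i'$ are the same projection, or $\mathrm{rep}_B(E_i)=\mathrm{rep}_B(E_i')$, where $B$ is the domain at that state. In the second case $\vdash E_i\equiv E_i':B$. In both cases the next states coincide.

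By the proof of Lemma 5, $B$ may be taken to be the domain of any product type of $hE_1\dots E_{i-1}$ in $\Gamma$. All these conclusions then descend from $W$ to $\Gamma$, by §6.3. ∎

## 7. Proof of Theorem C

### 7.1 The theory

Let $\mathbf L$ be the typed theory of [4, §2], over a well-formed environment of axioms, definitions, inductive families and quotient constants as in [5]. Its sorts are $U_\ell$, for level expressions $\ell$ which may contain variables. We identify equivalent levels, which the rules of $\mathbf L$ treat as convertible.

We have $U_\ell:U_{\ell+1}$, and products are formed in $U_{\mathrm{imax}(\ell,\ell')}$. The theory has β, η, irrelevance for $U_0=\mathrm{Prop}$, and no cumulativity. We use these parts of the specification of environments.

- Declarations and computation rules are well typed when introduced. Arguments of inductive families, constructors and recursors are typed along their declared telescopes.
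- A recursor has one rule for each constructor $c$. It has the form $\mathrm{rec}\ \vec a\ \vec\imath\ (c\ \vec b\ \vec y)\equiv r$, in a context $(\vec a,\vec y)$. Here $\vec a$ lists parameters, motives and minor premises, and $\vec y$ lists the fields. The indices $\vec\imath$ and constructor parameters $\vec b$ are terms over this context.
- A family in Prop eliminates outside Prop only if it has at most one constructor, each of whose fields is a proof or is one of the indices $\vec\imath$.
- The quotient rule is $\mathrm{lift}\ \alpha\ R\ \beta\ f\ h\ (\mathrm{mk}\ \alpha\ R\ a)\equiv f\,a$.

K-like reduction follows from these rules and irrelevance. The theory may also include primitive projections and η for non-recursive structures outside Prop, with the record rules of §2.1.

### 7.2 Embedding into the scheme

We build a theory $\mathbf T$ as in §2.1, with the same sorts and $\mathcal P=\{U_0\}$. It has no built-in Σ and none of the optional formers of [1]. The conditions on sorts hold because $\ell+1$ is never zero, and $\mathrm{imax}(\ell,\ell')$ is equivalent to $0$ only if $\ell'$ is.

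Every level instance of a constant becomes a nullary operator of the same type. A definition has its unfolding as its rule.

For each family, constructor or recursor $c:\Pi\Delta.\,T$, including Quot, mk and lift, add a symbol $c^\circ$ with telescope $\Delta$. Give the nullary operator $c$ the rule $c\equiv\lambda\Delta.\,c^\circ(\vec x)$. In the result types of constructors and in the types of major arguments, write $I^\circ(\vec M)$ for the convertible term $I\,\vec M$. The new symbols are classified as follows.

- **Families outside Prop.** The family is a data former and its constructors are constructors. The recursor is an operator with a major position. In each rule, the variables $\vec a$ are exposed in the recursor and the variables $\vec y$ in the constructor.
- **Families in Prop.** The family and its constructors are operators without rules. The recursor has no major position. If its motive is in Prop, its equations follow from irrelevance and need no rule. Otherwise it has at most one rule, in which each field is a proof variable or an index. A field that is an index is exposed: by generation for variables, without cumulativity, its type is $\sim$ to the type of its position. This case covers Eq and Acc.
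- **Quotients.** Outside Prop these are treated as in the first case. In Prop they are treated as in the second, with $a:\alpha$ a proof variable.
- **Structures with η.** The structure is a record former, and its saturated constructor is the tuple former. The recursor has no major position and has the rule $\mathrm{rec}^\circ(\vec a,z)\equiv r[z.1/y_1,\dots,z.k/y_k]$. By the record equations, this is interderivable with the original rule.

By induction along the environment, the premises attached to declarations and rules are derivable in $\mathbf T$. By Lemma 1, every judgement of $\mathbf L$ in a well-formed context then holds in $\mathbf T$.

Conversely, replace each $c^\circ(\vec M)$ by $c\,\vec M$. This map commutes with substitution and sends each rule of $\mathbf T$ to a derivable rule of $\mathbf L$. In particular, $c\equiv\lambda\Delta.\,c^\circ(\vec x)$ becomes a consequence of η. The map is the identity on terms of $\mathbf L$. It therefore suffices to prove Theorem C for $\mathbf T$.

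### 7.3 Unique typing and inversion

We show by induction on $M$ that any two types of $M$ are $\sim$-related. There is no cumulativity, so by generation it suffices to compare the types assigned by the outermost rule.

- For variables, sorts, symbol applications and annotated tuples, that type is determined by the term.
- For a product, the sorts of the domain and codomain are unique by induction and Theorem A. They determine the sort of the product.
- For an application or projection, the two types of the eliminated term are $\sim$-related by induction. Apply Theorem A, Lemma 2 and substitution.
- For $\lambda_{x:A}N$, induction gives $B\sim B'$ for the two types of $N$. Every pair of sorts has a product rule, so product congruence applies to each link of this chain. Hence $\Pi_{x:A}B\sim\Pi_{x:A}B'$.

Two consecutive links of a $\sim$-chain share a term. Their sorts are therefore $\sim$-related, and hence equal by Theorem A. Every type has a sort, so every chain between types collapses to a single conversion $A\equiv B:U_\ell$.

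This proves part 1. Part 2 now follows from Theorem A(1) and Lemma 2(1). ∎

## References

1. M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès, S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
2. T. Coquand, S. Huber. An adequacy theorem for dependent type theory. *Theory Comput. Syst.* 63, 2019.
3. T. Coquand, R. Sterbac. From Tarski to Russell: bridging explicit and implicit presentations of type theory. arXiv:2611.37388, 2026.
4. M. Carneiro. Lean4Lean: towards a verified typechecker for Lean, in Lean. arXiv:2403.14064.
5. M. Carneiro. *The Type Theory of Lean.* Master's thesis, Carnegie Mellon University, 2019.
6. F. Blanqui, R. Vaishnav. Encoding Lean's type theory in Dedukti. arXiv:2609.24604, 2026.
7. R. Adams. Pure type systems with judgemental equality. *J. Funct. Program.* 16, 2006.
8. V. Siles, H. Herbelin. Pure type system conversion is always typable. *J. Funct. Program.* 22, 2012.
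9. A. Abel, J. Öhman, A. Vezzosi. Decidability of conversion for type theory in type theory. POPL 2018.
10. A. Abel, T. Coquand. Failure of normalization in impredicative type theory with proof-irrelevant propositional equality. *Log. Methods Comput. Sci.* 16, 2020.
11. M. Lennon-Bertrand. What does it take to certify a conversion checker? arXiv:2502.15500, 2025.
12. D. Scott. Data types as lattices. *SIAM J. Comput.* 5, 1976.
13. T. Coquand, P. Dybjer. Intuitionistic model constructions and normalization proofs. *Math. Struct. Comput. Sci.* 7, 1997.
14. U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. LICS 1991.
15. T. Streicher, B. Reus. Classical logic, continuation semantics and abstract machines. *J. Funct. Program.* 8, 1998.
16. M. Smyth, G. Plotkin. The category-theoretic solution of recursive domain equations. *SIAM J. Comput.* 11, 1982.
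17. R. Harper, F. Pfenning. On equivalence and canonical forms in the LF type theory. *ACM Trans. Comput. Log.* 6, 2005.
18. A. Hurkens. A simplification of Girard's paradox. TLCA 1995.
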